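# Quasi-static growth of planar cracks in three dimensions as a limit of staggered evolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a planar crack of arbitrary shape in a three-dimensional isotropic elastic body, under increasing tensile loads and with heterogeneous toughness. We approximate it by an adhesive interface, evolved by a staggered minimization scheme, and let the adhesive stiffness diverge while the time step vanishes. Parametrized by arc-length, the discrete solutions converge, up to subsequences, to an evolution which satisfies Griffith's criterion on the front and never crosses an energy barrier. It also obeys an exact energy balance: apart from the cost of the new surface, energy is lost only in jumps. No regularity of the evolving front is assumed.

## 1 Introduction

According to Griffith, a crack front is at rest where the energy release rate is below the toughness, and it advances only where the two are equal. The basic three-dimensional example is a tensile crack confined to a plane. It has long been studied in mechanics, mostly by perturbing a straight or circular front [17, 10]. Its front is an unknown curve, which may be pinned by tough regions, may merge with itself, and may advance by sudden avalanches. The problem we address is the existence of a quasi-static evolution of such a front, driven by Griffith's local criterion and with a complete account of the energy.

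The available results are of three types.

- *Global minimization* [9] gives existence in every dimension; see [8], and [18] for a prescribed interface. These evolutions cross energy barriers, so the crack may run at loads well below the critical one (see Appendix A).
- *Local criteria*, with an energy balance including jumps, are well understood in two dimensions, where the front is a point [15, 11, 13].
- *Semi-implicit schemes* for delamination [19] work in three dimensions. They yield local solutions, which satisfy a semistability condition and an energy inequality.

For the related Bernoulli problem of a droplet, Feldman, Kim and Požár [7] introduced evolutions that jump as late and as little as possible, and studied them in detail for star-shaped data. To our knowledge, no result provides a three-dimensional crack front that satisfies Griffith's criterion, respects barriers and balances the energy.

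Our construction uses the strategy developed for phase field fracture by Knees and Negri [12] and by Almi and Negri [2]. They run an alternate minimization at each time step, join all the inner iterates by gradient flows, and parametrize the resulting curve by arc-length. Irreversibility bounds the length, and the limit curve describes what happens inside the jumps. In those papers the body is two-dimensional and the regularization length is fixed. We apply the idea to the adhesive energy

$$\mathcal F_k(t,v,O)=\mathcal E(t,v)+\frac k2\int_{O^c}v^2\,dx+\int_{O\setminus K_0}G_c\,dx ,$$

and we remove the regularization by letting $k\to\infty$. Here $v$ is the opening, $O$ the debonded set, $K_0$ the initial crack, $G_c$ the toughness and $\mathcal E$ the elastic energy. We obtain an evolution such that (see Theorem 2.3):

1. outside jumps the body is in equilibrium and Griffith's criterion holds on the front, in the form of virtual crack extensions;
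2. inside jumps the crack grows continuously in measure and the energy does not increase, so that no barrier is crossed;
3. the work of the loads equals the change of elastic and surface energy plus the sum of the energy drops at jumps.

The main difficulty is (3). As $k\to\infty$, many small avalanches could add up to a diffuse loss of energy. The Riemann sum argument of [2] excludes such a loss by convexity, which does not survive the brittle limit. In the abstract theory of singularly perturbed gradient flows, it is excluded by a rectifiability assumption on the critical set [1].

We use instead an auxiliary crack, which minimizes a slightly tougher energy inside the actual one. By sliding it, we show that it stays at distance $\varepsilon$ from the actual front. Hence it does not feel the steps in which the front moves by less than $\varepsilon$. It follows that all steps but $C\varepsilon^{-2}$ dissipate a total energy of order $\varepsilon+\tau$, where $\tau$ is the time step, uniformly in $k$ (Proposition 5.2).

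Several tools are classical: lattice inequalities [21], the no-passing rule [14], the sliding method [3], and inward minimality, known in shape optimization as the subsolution property [5]. Lemma 3.5 adapts the usual growth estimate for one-phase problems; compare [6, 16].

We treat increasing tensile loads on a prescribed plane, where a comparison principle holds. We do not address mixed modes, the uniqueness of the limit, or the smoothness of the front.

## 2 Setting and statement of the main result

### 2.1 Elastic energy of a tensile crack

The body fills $\mathbb R^3$ and the crack lies in a plane, identified with $\mathbb R^2$. Integrals without a domain are taken over $\mathbb R^2$. Set

$$a(v,w):=\frac1{4\pi}\iint\frac{(v(x)-v(y))(w(x)-w(y))}{|x-y|^3}\,dx\,dy,\qquad \mathcal V:=\{v\in L^4(\mathbb R^2):a(v,v)<\infty\}.$$

This is the form of $A:=(-\Delta)^{1/2}$. With the scalar product $a$, the space $\mathcal V$ is a Hilbert space, embedded continuously in $L^4$ and compactly in $L^2_{\rm loc}$, and $\mathcal V\cap L^2=H^{1/2}$. We denote by $\mathcal V_+$ its non-negative elements, and by $\vee$, $\wedge$ the pointwise maximum and minimum. An inspection of the integrand gives

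$$a(v\vee w,v\vee w)+a(v\wedge w,v\wedge w)\le a(v,v)+a(w,w),\qquad a(v,v_+)\ge a(v_+,v_+).\tag{2.1}$$

Let $\mu_0$ be the shear modulus and $\nu_0$ the Poisson ratio. It is classical [20, 17] that the least three-dimensional elastic energy compatible with a normal opening $v$ is $\frac{\mu_0}{4(1-\nu_0)}a(v,v)$. In suitable units the elastic energy, including the work of the loads, is thus

$$\mathcal E(t,v):=\tfrac12a(v,v)-\int p(t)\,v\,dx ,$$

where $p(t)$ is the normal stress that the loads would exert on the plane in the uncracked body. We assume that:

- **(H1)** the initial crack $K_0$ is a bounded open set with Lipschitz boundary and outer normal $\nu$;
- **(H2)** $G_c\in C^1(\mathbb R^2)$ is positive, and $G_c$, $1/G_c$, $\nabla G_c$ are bounded;
- **(H3)** $p\in C^1([0,T]\times\mathbb R^2)$ has compact support, $p(0)=0$ and $\partial_tp\ge0$.

The letters $c$, $C$ denote positive constants depending only on these data.

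### 2.2 Total energy, energy release and barriers

Let $G:=G_c\mathbf 1_{K_0^c}$. The crack and the total energy associated with $v\in\mathcal V_+$ are

$$K(v):=K_0\cup\{v>0\},\qquad \mathcal J(t,v):=\mathcal E(t,v)+\int_{K(v)}G\,dx .$$

For $X\in C_c^\infty(\mathbb R^2;\mathbb R^2)$, the energy released by the virtual extension $X$ is

$$\mathcal G(t,v;X):=-\frac{d}{d\sigma}\Big|_{\sigma=0}\mathcal E\big(t,v\circ(\mathrm{id}+\sigma X)^{-1}\big).$$

A change of variables gives

$$\mathcal G(t,v;X)=\int v\operatorname{div}(p(t)X)\,dx-\frac1{8\pi}\iint\frac{(v(x)-v(y))^2}{|x-y|^3}\,\kappa(x,y)\,dx\,dy,$$

with the bounded kernel

$$\kappa(x,y)=\operatorname{div}X(x)+\operatorname{div}X(y)-3\,\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}.$$

Hence $\mathcal G(\cdot,\cdot\,;X)$ is continuous on $[0,T]\times\mathcal V$. By direct differentiation for smooth $v$, and then by density,

$$\mathcal G(t,v;X)=\int(Av-p(t))\,X\cdot\nabla v\,dx\qquad\text{for }v\in H^1(\mathbb R^2).\tag{2.2}$$

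For a measurable set $K\supset K_0$ of finite measure we put

$$\mathcal W(t,K):=\min\{\mathcal E(t,v):v\in\mathcal V,\ v=0\text{ a.e. in }K^c\}+\int_KG\,dx .$$

**Definition 2.1.** Such a set $\bar K$ is a *barrier at time $\bar t$* if there is $\delta>0$ such that $\mathcal W(\bar t,K)>\mathcal W(\bar t,\bar K)$ whenever $K\supset\bar K$ and $0<|K\setminus\bar K|<\delta$.

### 2.3 Time-discrete evolutions and their time-continuous limit

Fix $k\ge1$ and $\tau=T/M$ with $M\in\mathbb N$, and let $t_i:=i\tau$. Start from $v_0:=0$ and $O_0:=K_0$. At time $t_i$ set $v_{i,0}:=v_{i-1}$, $O_{i,0}:=O_{i-1}$, and iterate

$$v_{i,j+1}:=\operatorname{argmin}_v\mathcal F_k(t_i,v,O_{i,j}),\qquad O_{i,j+1}:=O_{i,j}\cup\{kv_{i,j+1}^2>2G_c\}.\tag{2.3}$$

The set $O_{i,j+1}$ is the smallest minimizer of $\mathcal F_k(t_i,v_{i,j+1},\cdot)$ among the sets containing $O_{i,j}$. We will see that $v_{i,j}$ and $O_{i,j}$ increase with $j$; their limits define $v_i$ and $O_i$.

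We join these states into a single curve in $[0,T]\times\mathcal V$. In the $i$-th step, first the time runs from $t_{i-1}$ to $t_i$ while the opening equals $v_{i-1}$. Then the time is frozen, and the opening runs through the segments $[v_{i,j},v_{i,j+1}]$, $j\ge0$, up to $v_i$. We parametrize this curve by arc-length with respect to $|t|+\|v\|_*$, where

$$\|v\|_*:=\int|v|\,e^{-|x|}dx ,$$

and we extend it by a constant after its final point.

**Definition 2.2.** Let $t:[0,S]\to[0,T]$ be continuous, non-decreasing and onto. We call $s$ a *continuity point* if $s\in\{0,S\}$ or if $t$ is not constant in any neighborhood of $s$. For $r\in[0,T]$ we write $t^{-1}(r)=[s^-(r),s^+(r)]$. Both endpoints are continuity points.

**Theorem 2.3.** *Assume (H1)–(H3). Let $k_n\to\infty$ and $\tau_n\to0$, with no relation between them, and let $(t^n,v^n)$ be the corresponding curves. Up to a subsequence, their lengths converge to some $S<\infty$, and they converge uniformly, with respect to $|t|+\|v\|_*$, to a curve $(t,v):[0,S]\to[0,T]\times\mathcal V_+$ starting at $(0,0)$. With $K(s):=K(v(s))$, the following hold.*

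*(a) Regularity: $t$ and $v$ are non-decreasing, $t(S)=T$, and $t(s)+\|v(s)\|_*=s$. Moreover, $v$ is bounded in $\mathcal V\cap L^\infty$.*

*(b) Irreversibility: $K(s)$ is non-decreasing up to null sets, and $s\mapsto|K(s)|$ is finite and continuous.*

*(c) Equilibrium and Griffith's criterion: at every continuity point, $v(s)$ is continuous, $K(s)$ is open, and $Av(s)=p(t(s))$ in $K(s)$. There is $\lambda\in L^\infty(\partial K_0)$, depending on $s$, with $0\le\lambda\le G_c$ and $\lambda=0$ on $\partial K_0\cap K(s)$, such that for all $X\in C_c^\infty(\mathbb R^2;\mathbb R^2)$*

$$\mathcal G(t(s),v(s);X)=\int_{K(s)}\operatorname{div}(G_cX)\,dx-\int_{\partial K_0}\lambda\,X\cdot\nu\,d\mathcal H^1.\tag{2.4}$$

*(d) Transitions: $\mathcal J(t(s),v(s))$ is non-increasing on every interval where $t$ is constant. For $\bar t\ge t(s)$ and every measurable $\bar K\supset K_0$ of finite measure,*

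$$\mathcal W(\bar t,\bar K\cup K(s))\le\mathcal W(\bar t,\bar K).\tag{2.5}$$

*If $\bar K$ is a barrier at time $\bar t$, then $|K(s)\setminus\bar K|=0$ whenever $t(s)\le\bar t$.*

*(e) Energy-dissipation equality: let $v^\pm(r):=v(s^\pm(r))$ and $\Delta(r):=\mathcal J(r,v^-(r))-\mathcal J(r,v^+(r))\ge0$. For every $r\in[0,T]$,*

$$\mathcal J(r,v^+(r))+\sum_{r'\le r}\Delta(r')=-\int_0^r\!\!\int\partial_tp(r')\,v^+(r')\,dx\,dr'.\tag{2.6}$$

*If $\Delta_1\ge\Delta_2\ge\dots$ is the list of the non-zero drops, then $\sum_{j>N}\Delta_j\le CN^{-1/2}$ for every $N\ge1$.*

The proof is given in Section 5.

**Remark 2.4.** If the front is smooth, then $\mathcal G(t,v;X)=\int_{\partial K}\mathsf g\,X\cdot\nu_K\,d\mathcal H^1$, where $\mathsf g$ is the local energy release rate. In this case (2.4) says that $\mathsf g=G_c$ on the part of the front that has left $\partial K_0$, and $\mathsf g=G_c-\lambda\le G_c$ on the remaining part.

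## 3 Lemmata

### 3.1 The adhesive elastic problem

Let $0\le q\le p(T)$ and let $O$ be measurable with $|O|<\infty$. We denote by $R(q,O)$ the unique minimizer in $H^{1/2}$ of

$$\tfrac12a(v,v)-\int qv\,dx+\frac k2\int_{O^c}v^2\,dx .$$

It is the solution of $Av+k\mathbf 1_{O^c}v=q$. For a bounded $g\ge0$, let $\Phi(q,g,O)$ be the sum of the minimum value and of $\int_Og\,dx$.

Let $V:=A^{-1}p(T)=(2\pi|x|)^{-1}*p(T)$. This function belongs to $\mathcal V_+$, is bounded, and vanishes at infinity. We also use the Poisson semigroup $P_h=e^{-hA}$, whose kernel is $\frac{h}{2\pi}(h^2+|x|^2)^{-3/2}$.

**Lemma 3.1.** *If $w\in H^{1/2}$ and $Aw+k\mathbf 1_{O^c}w\le q$, then $w\le R(q,O)$. Moreover, $0\le R(q,O)\le V$, and $R$ is non-decreasing in $q$ and in $O$. Finally, $R(q,O)\in H^1$, and it is uniformly continuous with a modulus depending only on $k$ and on the data.*

**Proof.** Write $v=R(q,O)$. Testing with $(w-v)_+$ and using (2.1) gives $w\le v$. The choice $w=0$ gives $v\ge0$, and then the choice $w=R(q',O')$, with $q'\le q$ and $O'\subset O$, gives monotonicity. Since $Av\le AV$, testing with $(v-V)_+$ gives $v\le V$.

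By the equation, $Av\in L^2\cap L^\infty$, so $v\in H^1$. The estimates $\|P_hv-v\|_\infty\le h\|Av\|_\infty$ and $\|\nabla P_hv\|_\infty\le C/h$ give the modulus of continuity. ∎

**Lemma 3.2.** *If $q'\le q$ and $g'\ge g$, then for all $D$, $O$ of finite measure*

$$\Phi(q',g',D\cap O)+\Phi(q,g,D\cup O)\le\Phi(q',g',D)+\Phi(q,g,O).$$

**Proof.** Let $w=R(q',D)$ and $v=R(q,O)$. Use $w\wedge v$ and $w\vee v$ as competitors in the two terms on the left. The claim follows from (2.1) and from the pointwise inequalities

$$q'(w\wedge v)+q(w\vee v)\ge q'w+qv,\qquad g'\mathbf 1_{D\cap O}+g\mathbf 1_{D\cup O}\le g'\mathbf 1_D+g\mathbf 1_O,$$

$$\mathbf 1_{(D\cap O)^c}(w\wedge v)^2+\mathbf 1_{(D\cup O)^c}(w\vee v)^2\le\mathbf 1_{D^c}w^2+\mathbf 1_{O^c}v^2.\qquad∎$$

### 3.2 Inward minimality

For $v\in\mathcal V_+$ set

$$O_k(v):=K_0\cup\{kv^2>2G_c\},\qquad \mathcal J_k(t,v):=\mathcal E(t,v)+\int\min\{\tfrac k2v^2,G\}\,dx .$$

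Then $\mathcal J_k(t,v)=\min_O\mathcal F_k(t,v,O)=\mathcal F_k(t,v,O_k(v))$. We also put $\mathcal J_\infty:=\mathcal J$ and $O_\infty(v):=K(v)$. The energy $\mathcal J_k$ increases with $k$, and by (2.1)

$$\mathcal J_k(t,v\vee w)+\mathcal J_k(t,v\wedge w)\le\mathcal J_k(t,v)+\mathcal J_k(t,w).\tag{3.1}$$

**Definition 3.3.** For $k\in[1,\infty]$, a function $v\in\mathcal V_+$ is *$k$-minimal at time $t$* if $\mathcal J_k(t,v)\le\mathcal J_k(t,w)$ for all $w\in\mathcal V$ with $0\le w\le v$. For finite $k$, it is a *$k$-equilibrium at time $t$* if in addition $v=R(p(t),O_k(v))$.

By (3.1), $k$-minimality is equivalent to

$$\mathcal J_k(t,v\vee w)\le\mathcal J_k(t,w)\qquad\text{for all }w\in\mathcal V_+.\tag{3.2}$$

**Lemma 3.4.** *(a) If $v$ is $k$-minimal at time $t$, it is $k$-minimal at all later times, and $a(v,v)+|O_k(v)|\le C$.*

*(b) Let $k_n\le k\le\infty$, $k_n\to k$, $t_n\to t$ and $\|v_n-v\|_*\to0$. If $v_n$ is $k_n$-minimal at time $t_n$, then $v$ is $k$-minimal at time $t$.*

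**Proof.** (a) For $w\le v$, the difference $\mathcal J_k(t,w)-\mathcal J_k(t,v)$ depends on $t$ only through $\int p(t)(v-w)\,dx$, which is non-decreasing. The bound follows from $\mathcal J_k(t,v)\le\mathcal J_k(t,0)=0$.

(b) By (3.2), $\mathcal J_{k_n}(t_n,v_n\vee w)\le\mathcal J_k(t_n,w)$. By (a) and (2.1), $v_n\vee w\rightharpoonup v\vee w$ in $\mathcal V$, and along a subsequence the convergence holds almost everywhere. Weak lower semicontinuity and Fatou's lemma give (3.2) for $v$. ∎

### 3.3 Equilibria in the brittle limit

We recall the Poisson formula for a disc [4]. Let $v$ be bounded and continuous, with $Av=q$ in $B_d(x_1)$ and $0\le q\le C$. Then $0\le v-h\le Cd$ in the disc, where

$$h(x)=\frac1{\pi^2}\int_{|y-x_1|>d}\Big(\frac{d^2-|x-x_1|^2}{|y-x_1|^2-d^2}\Big)^{1/2}\frac{v(y)}{|x-y|^2}\,dy .\tag{3.3}$$

Moreover, $v$ has a modulus of continuity in $B_{d/2}(x_1)$ that depends only on $d$, $\|v\|_\infty$ and $\|q\|_\infty$.

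**Lemma 3.5.** *Let $v$ be a $k$-equilibrium and $d(x):=\operatorname{dist}(x,O_k(v)^c)$. Then $d\le C$ and $v\le C\sqrt{d+1/k}$.*

**Proof.** The bound on $d$ follows from $|O_k(v)|\le C$. Let $r=1/k$ and $\beta:=k\mathbf 1_{O_k(v)^c}v$. On $O_k(v)^c$ we have $v\le C\sqrt r$, hence $0\le\beta\le C/\sqrt r$. Since $P_rv-v=\int_0^rP_h(\beta-p(t))\,dh$, we get

$$v\le P_rv+Cr\ \text{ in }\mathbb R^2,\qquad P_rv\le C\sqrt r\ \text{ on }O_k(v)^c.$$

Fix $x_1$, let $d=d(x_1)$, and take $x_0\in O_k(v)^c$ with $|x_0-x_1|=d$. If $d\le r$, the kernels of $P_r$ centered at $x_1$ and at $x_0$ are comparable. Thus $v(x_1)\le CP_rv(x_0)+Cr\le C\sqrt r$.

If $d>r$, we apply (3.3) in $B_d(x_1)$. There $|x-y|\le2|y-x_1|$, so that

$$v(x)\ge h(x)\ge\tfrac14\big(1-|x-x_1|^2/d^2\big)^{1/2}h(x_1).$$

Consider the disc of radius $r/4$ centered on the segment $[x_0,x_1]$ at distance $r/2$ from $x_0$. It lies in $B_r(x_0)$, and on it $v\ge c\sqrt{r/d}\;h(x_1)$. Therefore

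$$c\sqrt{r/d}\;h(x_1)\le P_rv(x_0)\le C\sqrt r .$$

We conclude that $v(x_1)\le h(x_1)+Cd\le C\sqrt d$. ∎

**Proposition 3.6.** *Let $k_n\to\infty$ and $t_n\to t$. Let $v_n$ be a $k_n$-equilibrium at time $t_n$, with $\|v_n-v\|_*\to0$. Then $v_n\to v$ uniformly and in $\mathcal V$, and $\mathcal J_{k_n}(t_n,v_n)\to\mathcal J(t,v)$. Moreover, $(t,v)$ has the properties listed in (c) of Theorem 2.3.*

**Proof.** It is enough to argue along subsequences. Write $U_n=O_{k_n}(v_n)$ and $K=K(v)$.

**Step 1: uniform convergence.** The functions $d_n=\operatorname{dist}(\cdot,U_n^c)$ are bounded and 1-Lipschitz, so we may assume that they converge locally uniformly to some $d$. Fix $\eta>0$ and a ball. In this ball, for large $n$, the $v_n$ are equicontinuous on $\{d\ge\eta/2\}$ by the interior estimate recalled above. On $\{d\le\eta\}$ they are at most $C\sqrt\eta$, by Lemma 3.5. Outside a large ball they are small, since $v_n\le V$.

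Thus $v_n\to v$ uniformly. In particular $v$ is continuous and vanishes at infinity, and $K$ is open. Every compact subset of $K$ lies in $U_n$ for large $n$, hence $Av=p(t)$ in $K$.

**Step 2: convergence of the energy.** The function $(v-\sigma)_+$, $\sigma>0$, has compact support in $K$. Testing with it and letting $\sigma\to0$ gives $a(v,v)=\int p(t)v\,dx$. On the other hand, $a(v_n,v_n)\le\int p(t_n)v_n\,dx$. Hence the weak convergence $v_n\rightharpoonup v$ in $\mathcal V$ is strong.

By (2.1) and lower semicontinuity it follows that $\limsup_n\mathcal E(t_n,v_n\wedge v)\le\mathcal E(t,v)$. Using $v_n\wedge v$ as a competitor in Definition 3.3, we obtain

$$\limsup_n\int\min\{\tfrac{k_n}2v_n^2,G\}\,dx\le\int_KG\,dx .$$

On $K$ the integrand is at most $G$ and converges pointwise to $G$. Therefore

$$\min\{\tfrac{k_n}2v_n^2,G\}\to G\mathbf 1_K\quad\text{and}\quad\mathbf 1_{U_n}\to\mathbf 1_K\qquad\text{in }L^1(\mathbb R^2).\tag{3.4}$$

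In particular the energies converge.

**Step 3: Griffith's criterion.** Let $\psi_n:=(G_c-\frac{k_n}2v_n^2)_+$. It is continuous, belongs to $H^1_{\rm loc}$, and

$$\nabla\psi_n=\mathbf 1_{U_n^c}(\nabla G_c-k_nv_n\nabla v_n)\qquad\text{a.e. in }K_0^c .$$

By (2.2), by the equation for $v_n$, and by the divergence theorem,

$$\begin{aligned}\mathcal G(t_n,v_n;X)&=-\int_{U_n^c}k_nv_n\nabla v_n\cdot X\,dx\\&=-\int_{K_0^c}\psi_n\operatorname{div}X\,dx-\int_{U_n^c}\nabla G_c\cdot X\,dx-\int_{\partial K_0}\psi_nX\cdot\nu\,d\mathcal H^1.\end{aligned}$$

The left-hand side converges to $\mathcal G(t,v;X)$. By (3.4), the sum of the two bulk terms converges to $-\int_{K^c}\operatorname{div}(G_cX)\,dx=\int_K\operatorname{div}(G_cX)\,dx$.

Let $\lambda$ be a weak\* limit of $\psi_n$ in $L^\infty(\partial K_0)$. Then $0\le\lambda\le G_c$. At the points of $\partial K_0\cap K$ we have $v>0$, so $\psi_n$ vanishes there for large $n$, and $\lambda=0$. This proves (2.4). ∎

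## 4 Auxiliary flows and auxiliary cracks

In this section $k$ is finite and fixed.

### 4.1 A gradient flow for the opening

The energy $\mathcal F_k(t,\cdot,O)$ is quadratic. As in [12], its gradient flow in the associated energy norm runs along the segment from the initial datum to the minimizer. We show that $k$-minimality is preserved along this flow.

**Lemma 4.1.** *Let $u\in H^{1/2}$ be $k$-minimal at time $t$, let $O=O_k(u)$, and assume that $Au+k\mathbf 1_{O^c}u\le p(t)$. Set $u^+:=R(p(t),O)$. Then $u\le u^+$, and $u_\theta:=(1-\theta)u+\theta u^+$ is $k$-minimal at time $t$ for every $\theta\in[0,1]$. Moreover, $u^+$ satisfies the same assumptions as $u$.*

**Proof.** Lemma 3.1 gives $u\le u^+$. Let $0\le w\le u_\theta$. By (3.2), replacing $w$ with $w\vee u$ does not increase the energy, so we may assume that $u\le w\le u_\theta$. For every function $w\ge u$,

$$\mathcal J_k(t,w)=\mathcal F_k(t,w,O)-\int_{O^c}\big(\tfrac k2w^2-G_c\big)_+dx .$$

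Since $Au_\theta+k\mathbf 1_{O^c}u_\theta\le p(t)$ and $w\le u_\theta$, convexity gives $\mathcal F_k(t,w,O)\ge\mathcal F_k(t,u_\theta,O)$. The integral is not larger for $w$ than for $u_\theta$. Hence $\mathcal J_k(t,w)\ge\mathcal J_k(t,u_\theta)$.

The last assertion holds because $O_k(u^+)\supset O$. ∎

### 4.2 Sliding an auxiliary crack

For $\varepsilon\in(0,1]$ we introduce a weaker load and a higher toughness:

$$p^\varepsilon(t,x):=\inf_{B_\varepsilon(x)}p(t,\cdot),\qquad G^\varepsilon(x):=\varepsilon+\sup_{B_\varepsilon(x)}G .$$

The load $p^\varepsilon$ is non-decreasing in time, and $0\le p-p^\varepsilon\le C\varepsilon$. Furthermore, $0\le G^\varepsilon-G\le C\varepsilon$ outside the set $\{x\in K_0:\operatorname{dist}(x,\partial K_0)<\varepsilon\}$, which has measure at most $C\varepsilon$ by (H1). Therefore

$$\int_O(G^\varepsilon-G)\,dx\le C\varepsilon\,(1+|O|)\qquad\text{for every measurable }O.\tag{4.1}$$

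**Lemma 4.2.** *Let $v$ be a $k$-equilibrium at time $t$ and $O=O_k(v)$. Then $\Phi(p^\varepsilon(t),G^\varepsilon,\cdot)$ has a minimizer $D$ among the measurable subsets of $O$ such that*

$$B_\varepsilon(x)\subset O\qquad\text{for every }x\in D.$$

**Proof.** Minimizing first with respect to the set, we are led to the functional

$$w\mapsto\tfrac12a(w,w)-\int p^\varepsilon(t)w\,dx+\frac k2\int_{O^c}w^2dx+\int_O\min\{\tfrac k2w^2,G^\varepsilon\}\,dx .$$

It has a minimizer $w\in H^{1/2}$ by the direct method. The set $D:=O\cap\{kw^2>2G^\varepsilon\}$ is then optimal, and $w=R(p^\varepsilon(t),D)$. In particular $w$ is non-negative and uniformly continuous, and we use this representative to define $D$ pointwise.

Choose $\sigma>0$ such that

$$\sqrt{2(g+\varepsilon)/k}-\sigma\ge\sqrt{2g/k}\qquad\text{for all }0\le g\le\sup G_c .$$

Choose $\eta>0$ such that $|w(x)-w(x')|\le\sigma$ whenever $|x-x'|\le\eta$.

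Let $y,y'\in B_\varepsilon(0)$ with $|y-y'|\le\eta$. We claim that $D+y\subset O$ implies $D+y'\subset O$. Since $p^\varepsilon(t,\cdot-y)\le p(t)$, translation invariance and Lemma 3.1 give

$$w(\cdot-y)=R\big(p^\varepsilon(t,\cdot-y),D+y\big)\le R(p(t),O)=v .$$

For $x\in D$ we have $G^\varepsilon(x)\ge G(x+y')+\varepsilon$, and hence

$$v(x+y')\ge w(x+y'-y)\ge w(x)-\sigma>\sqrt{2G^\varepsilon(x)/k}-\sigma\ge\sqrt{2G(x+y')/k}.$$

Thus $x+y'\in O$, which proves the claim. Starting from $y=0$, we reach every $y\in B_\varepsilon(0)$ in finitely many steps. ∎

## 5 Proof of the convergence result

### 5.1 Parametrization and discrete energy estimates

We first fix $k$ and $\tau$, and write $p_i=p(t_i)$.

**Proposition 5.1.** *The iterates (2.3) are non-decreasing in $j$. Each $v_i$ is a $k$-equilibrium at time $t_i$, and $O_i=O_k(v_i)$. At every point $(t,v)$ of the discrete curve, $v$ is $k$-minimal at time $t$ and $0\le v\le V$. The length of the curve is at most $C$.*

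**Proof.** The state $v_0=0$ is a $k$-equilibrium at time $0$, and $O_0=O_k(0)$. Assume that the statement holds for $i-1$. By Lemma 3.4(a) and (H3), $v_{i-1}$ is $k$-minimal at all times in $[t_{i-1},t_i]$, and it satisfies the assumptions of Lemma 4.1 at time $t_i$.

By induction on $j$, that lemma shows that $v_{i,j}\le v_{i,j+1}\le V$, that $O_{i,j}=O_k(v_{i,j})$, and that all points of $[v_{i,j},v_{i,j+1}]$ are $k$-minimal at time $t_i$.

The iterates are equicontinuous and bounded in $H^{1/2}$. They increase to a continuous function $v_i$, and $O_i=\bigcup_jO_{i,j}=O_k(v_i)$. Passing to the limit in the equation gives $v_i=R(p_i,O_i)$, and Lemma 3.4(b) gives minimality.

Both components of the curve are non-decreasing. Hence its length up to the point $(t,v)$ equals $t+\|v\|_*\le T+\|V\|_*$. ∎

We call $s_i:=t_i+\|v_i\|_*$ the *nodes* of the curve. Set

$$\Phi_i(O):=\Phi(p_i,G,O),\qquad E_i:=\Phi_i(O_i)=\mathcal J_k(t_i,v_i),\qquad \ell_i:=\Phi_i(O_{i-1})-E_i .$$

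The number $\ell_i$ is the energy lost in the $i$-th step after the first elastic response. If $O\subset O_i$, then $R(p_i,O)\le v_i$, and minimality yields

$$\Phi_i(O)\ge\mathcal J_k(t_i,R(p_i,O))\ge E_i .\tag{5.1}$$

In particular $\ell_i\ge0$.

Use each of the minimizers $v_{i-1}$ and $v_{i,1}\le v_i$ as a competitor in the problem solved by the other. This gives

$$-\int(p_i-p_{i-1})v_i\,dx\le\Phi_i(O_{i-1})-E_{i-1}\le-\int(p_i-p_{i-1})v_{i-1}\,dx .$$

We have $E_0=0$, and $\sum_i\int(p_i-p_{i-1})(v_i-v_{i-1})\,dx\le C\tau$ by monotonicity. Summing, we obtain for every $m\le M$

$$0\le E_m+\sum_{i\le m}\ell_i+\sum_{i\le m}\int(p_i-p_{i-1})v_i\,dx\le C\tau .\tag{5.2}$$

In particular $\sum_i\ell_i\le C$.

We now show that the loss is concentrated on few steps. We say that the $i$-th step is *$\varepsilon$-large* if there is a point $x_i\notin O_{i-1}$ with $B_\varepsilon(x_i)\subset O_i$. Otherwise we say that it is *$\varepsilon$-small*.

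**Proposition 5.2.** *Let $\varepsilon\in(0,1]$. There are at most $C\varepsilon^{-2}$ steps which are $\varepsilon$-large, and*

$$\sum_{i\ \varepsilon\text{-small}}\ell_i\le C(\varepsilon+\tau),$$

*with $C$ independent of $k$, $\tau$ and $\varepsilon$.*

**Proof.** If $i<i'$ are large steps, then $x_{i'}\notin O_{i'-1}\supset B_\varepsilon(x_i)$. The discs $B_{\varepsilon/2}(x_i)$ are therefore disjoint and contained in $O_M$. Since $|O_M|\le C$, the first assertion follows.

Write $p_i^\varepsilon=p^\varepsilon(t_i)$ and $\Phi_i^\varepsilon=\Phi(p_i^\varepsilon,G^\varepsilon,\cdot)$. Let $D_i\subset O_i$ be the minimizer given by Lemma 4.2, and set

$$m_i:=\Phi^\varepsilon_i(D_i)=\min_{D\subset O_i}\Phi_i^\varepsilon(D),\qquad D_i':=D_i\cap O_{i-1}.$$

Since $D_i'\subset O_{i-1}$ and $R(p_i^\varepsilon,D_i')\le v_i$, we have

$$m_{i-1}\le\Phi_{i-1}^\varepsilon(D_i')\le\Phi_i^\varepsilon(D_i')+\int(p_i^\varepsilon-p_{i-1}^\varepsilon)v_i\,dx .\tag{5.3}$$

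If the step is small, every $x\in D_i$ belongs to $O_{i-1}$, because $B_\varepsilon(x)\subset O_i$. Hence $D_i'=D_i$ and $\Phi_i^\varepsilon(D_i')=m_i$.

If the step is large, Lemma 3.2 and (5.1) give

$$\Phi_i^\varepsilon(D_i')\le m_i+\Phi_i(O_{i-1})-\Phi_i(D_i\cup O_{i-1})\le m_i+\ell_i .$$

We insert these estimates in (5.3) and sum over $i$. As $p^\varepsilon_0=0$, we have $m_0=0$, and so

$$0\le m_M+\sum_{i\text{ large}}\ell_i+\sum_{i}\int(p_i^\varepsilon-p_{i-1}^\varepsilon)v_i\,dx .\tag{5.4}$$

It remains to remove $\varepsilon$ from the first and last terms. By (4.1),

$$m_M\le\Phi_M^\varepsilon(O_M)\le E_M+\int(p_M-p_M^\varepsilon)v_M\,dx+\int_{O_M}(G^\varepsilon-G)\,dx\le E_M+C\varepsilon .$$

The functions $\rho_i:=p_i-p_i^\varepsilon$ take values in $[0,C\varepsilon]$, are supported in a fixed compact set, and $\rho_0=0$. Summation by parts and the monotonicity of $v_i$ yield

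$$-\sum_i\int(\rho_i-\rho_{i-1})v_i\,dx=-\int\rho_Mv_M\,dx+\sum_i\int\rho_{i-1}(v_i-v_{i-1})\,dx\le C\varepsilon .$$

Thus (5.4) becomes

$$-C\varepsilon\le E_M+\sum_{i\text{ large}}\ell_i+\sum_i\int(p_i-p_{i-1})v_i\,dx .$$

Subtracting this from the upper bound in (5.2), with $m=M$, concludes the proof. ∎

### 5.2 Compactness, equilibrium and transitions

We now let $k=k_n$ and $\tau=\tau_n$, and add a superscript $n$ to the discrete quantities.

**Proof of (a).** The curves $(t^n,v^n)$ are 1-Lipschitz and have bounded length. By Proposition 5.1 and Lemma 3.4(a), the openings lie in a set of the form $\{0\le v\le V,\ a(v,v)\le C\}$, which is compact for $\|\cdot\|_*$. The Arzelà–Ascoli theorem provides a subsequence and a limit $(t,v)$. Monotonicity and the identity $t+\|v\|_*=s$ pass to the limit.

By Lemma 3.4, we also obtain that

$$v(s)\text{ is $\infty$-minimal at every time }\bar t\ge t(s),\qquad\text{for every }s\in[0,S].\tag{5.5}$$

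**Proof of (b).** Monotonicity is clear, and $|K(s)|\le C$ by Lemma 3.4(a). It suffices to show that $\Sigma(s):=\int_{K(s)}G\,dx$ is continuous. Left continuity follows from monotone convergence. For $s'>s$, (5.5) gives $\mathcal J(t(s'),v(s'))\le\mathcal J(t(s'),v(s))$, that is,

$$\Sigma(s')-\Sigma(s)\le\mathcal E(t(s'),v(s))-\mathcal E(t(s'),v(s')).$$

As $s'\downarrow s$ we have $v(s')\rightharpoonup v(s)$ in $\mathcal V$, so the upper limit of the right-hand side is non-positive. This gives right continuity.

**Proof of (c).** Every continuity point $s$ is a limit of nodes $s^n_{i_n}$. For $s=0$ and $s=S$ take the first and the last node. Otherwise, in any given neighborhood of $s$, the function $t^n$ increases by more than $2\tau_n$ for large $n$, so this neighborhood contains a node. Proposition 3.6 applies to the equilibria $v^n_{i_n}$ and gives (c).

The same proposition shows that, along any subsequence and for any choice of nodes,

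$$s^n_{i_n}\to s\quad\Longrightarrow\quad E^n_{i_n}\to\mathcal J(t(s),v(s)).\tag{5.6}$$

**Proof of (d).** If $s<s'$ and $t(s)=t(s')$, then $v(s)$ is a competitor for $v(s')$ in (5.5). This gives the monotonicity of the energy.

Let $\bar v\ge0$ be the minimizer in the definition of $\mathcal W(\bar t,\bar K)$. By (5.5) and (3.2) with $w=\bar v$,

$$\mathcal E(\bar t,v(s)\vee\bar v)+\int_{K(s)\setminus\bar K}G\,dx\le\mathcal E(\bar t,\bar v).$$

The function $v(s)\vee\bar v$ vanishes a.e. outside $\bar K\cup K(s)$. Adding $\int_{\bar K}G\,dx$ to both sides gives (2.5).

Let $\bar K$ be a barrier at time $\bar t$. The function $s\mapsto|K(s)\setminus\bar K|$ is continuous by (b) and vanishes at $s=0$. By (2.5) it takes no value in $(0,\delta)$ as long as $t(s)\le\bar t$. Hence it vanishes for all such $s$.

### 5.3 Energy-dissipation equality

**Proof of (e).** The measures $\mu_n:=\sum_i\ell_i^n\delta_{t_i^n}$ have bounded mass. Up to a subsequence, they converge weakly\* to a measure $\mu$ on $[0,T]$.

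**Step 1: $\mu$ is purely atomic.** By Proposition 5.2, $\mu_n$ is the sum of two non-negative measures, one supported on at most $C\varepsilon^{-2}$ points and the other of mass at most $C(\varepsilon+\tau_n)$. Passing to a further subsequence, which may depend on $\varepsilon$, we see that $\mu$ has mass at most $C\varepsilon$ outside a set of at most $C\varepsilon^{-2}$ points.

Since $\varepsilon$ is arbitrary, $\mu$ is purely atomic. Taking $\varepsilon$ of order $N^{-1/2}$, we find that its mass outside the $N$ largest atoms is at most $CN^{-1/2}$.

**Step 2: the work of the loads.** Define $\bar v^n(r):=v_i^n$ for $r\in(t^n_{i-1},t^n_i]$. For fixed $r$, the corresponding nodes accumulate only in $t^{-1}(r)$. This set is a single point for all but countably many $r$, and for such $r$ we get $\|\bar v^n(r)-v^+(r)\|_*\to0$.

Let $s$ be a continuity point, $r=t(s)$, and $s^n_{i_n}\to s$. By dominated convergence,

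$$\sum_{i\le i_n}\int(p_i-p_{i-1})v_i^n\,dx=\int_0^{t^n_{i_n}}\!\!\int\partial_tp\,\bar v^n\,dx\,dr'\ \longrightarrow\ \int_0^r\!\!\int\partial_tp\,v^+dx\,dr'.$$

Together with (5.2) and (5.6), this gives

$$\mu_n([0,t^n_{i_n}])\to\Lambda(s):=-\mathcal J(r,v(s))-\int_0^r\!\!\int\partial_tp\,v^+dx\,dr'.$$

Consequently

$$\mu([0,r))\le\Lambda(s)\le\mu([0,r]).\tag{5.7}$$

**Step 3: identification of the atoms.** The continuity points form a closed set, and $\Lambda$ is continuous on it. Indeed, let $\sigma_j\to s$ be continuity points. By (5.6), we can choose increasing indices $n_j$ and a node of the $n_j$-th curve that is $1/j$-close to $\sigma_j$ and whose energy is $1/j$-close to $\mathcal J(t(\sigma_j),v(\sigma_j))$. These nodes converge to $s$, and (5.6) applies again.

For $r>0$ we have $s^-(r')\to s^-(r)$ as $r'\uparrow r$. For $r<T$ we have $s^+(r')\to s^+(r)$ as $r'\downarrow r$. Thus (5.7) yields

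$$\Lambda(s^-(r))=\mu([0,r)),\qquad\Lambda(s^+(r))=\mu([0,r]).$$

The first identity holds also for $r=0$, since $\Lambda(0)=0$. The second holds also for $r=T$, by using the last nodes in Step 2.

It follows that $\Delta(r)=\mu(\{r\})$. As $\mu$ is purely atomic, the second identity is (2.6). The estimate on the drops was obtained in Step 1. This completes the proof of Theorem 2.3. ∎

## Appendix A. Comparison with global minimization

Let $G_c$ be constant and $K_0=B_{R_0}$. Let $p(t,x)=t\chi(|x|)$, where $\chi\ge0$ is smooth, non-increasing, compactly supported, and equal to $1$ on $[0,R_1]$, with $R_1>R_0$.

If $O$ is a centered disc, Schwarz symmetrization does not increase the functional defining $R(p(t),O)$. By uniqueness, its minimizer is radially non-increasing. Hence so are all the iterates, and $K(s)=B_{\rho(s)}$, with $\rho$ continuous by (b).

For $R_0\le\rho\le R_1$ the opening of the penny-shaped crack is $\frac{2t}\pi(\rho^2-|x|^2)_+^{1/2}$ [20], and

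$$\mathcal W(t,B_\rho)=-\tfrac23t^2\rho^3+\pi G_c(\rho^2-R_0^2).$$

Set $t_*:=\sqrt{\pi G_c/R_0}$, which is Griffith's critical load, and let $T>t_*$.

- For $t<t_*$, the function $\mathcal W(t,B_\rho)$ is strictly increasing near $\rho=R_0$. By (2.5) with $\bar K=K_0$ and by the continuity of $\rho$, the crack does not move.
- At a continuity point with $\rho<R_1$, take in (2.4) a field with $X(x)=x$ near the crack. This gives $2t^2\rho^3\le2\pi G_c\rho^2$, which is impossible for $t>t_*$.

Our evolution therefore jumps exactly at $t_*$, to a radius at least $R_1$. A globally minimizing crack instead leaves $K_0$ at the latest when

$$t^2>\frac{3\pi G_c}2\,\frac{R_1^2-R_0^2}{R_1^3-R_0^3}.$$

This threshold is smaller than $t_*^2$, and it tends to zero as $R_1\to\infty$.
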